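\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\demo}{\noindent{\bf Proof}\hskip10pt}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1: #2}\par\nobreak\smallskip}

\begin{document}

\begin{center}
{\bf\Large SEMISYMMETRIC GRAPHS OF ORDER $2p^3$:\\[2mm]
AN ELEMENTARY PROOF IN THE UNFAITHFUL CASE}
\end{center}
\begin{center}
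Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A regular graph is {\em semisymmetric} when its automorphism group has one orbit on edges and more than one on vertices. For an odd prime $p$, Wang and Du [arXiv:1206.2033] characterized the semisymmetric graphs of order $2p^3$ whose automorphism group is unfaithful on one of the two parts. Their proof depends on the classification of finite simple groups and on the subgroup lists of $\GL(2,p)$ and $\PSL(3,p)$. We prove the whole characterization using only textbook facts on permutation groups, polynomials over $\Fp$, and Folkman's theorem on graphs of order $2p$ and $2p^2$. The main step is a counting and parity argument which shows that a primitive group of degree $p^2$ has no orbit of length $p^3$ on subsets.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple, and $p$ is always an odd prime. A graph $\Gamma$ is {\em semisymmetric} if it is regular and $A=\Aut(\Gamma)$ is transitive on its edges but not on its vertices. In this situation $A$ has two orbits $W$ and $U$ on the vertices. They have the same size and form a bipartition of $\Gamma$.

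The subject began with Folkman \cite{Fol}, who showed among other things that the orders $2p$ and $2p^2$ do not occur. Du and Xu \cite{DX} settled the order $2pq$ for distinct primes $p,q$. Malni\v c, Maru\v si\v c and Wang \cite{MMW} treated cubic graphs of order $2p^3$. For order $2p^3$ and arbitrary valency, Wang and Du \cite{WD} described the structure of $A$ when it is unfaithful on $W$ or on $U$. Du and Wang \cite{DW} went on to list these graphs, and Chen \cite{Chen} has recently used their list to find Hamilton cycles.

The proof in \cite{WD} runs through the O'Nan--Scott types on both parts. It uses Guralnick's theorem \cite{Gur}, and hence the classification of finite simple groups. It also uses the maximal subgroups of $\GL(2,p)$, Bloom's list of the subgroups of $\PSL(3,p)$ \cite{Blo}, and a theorem of Dobson and Witte \cite{Dob}, and it leaves groups for $p=3,5,7,11$ to be examined separately. Our purpose is to give a short proof which needs none of this.

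\medskip
Two constructions appear in the statements. If $\mathcal P$ is a partition of the vertices of $\Gamma$, the {\em quotient graph} has vertex set $\mathcal P$, two cells being adjacent when some edge of $\Gamma$ joins them. If $\Sigma$ is a connected edge-transitive bipartite graph with parts $\cW$ and $\cU$ of sizes $p^3$ and $p^2$, the graph {\em expanded from $\Sigma$} is obtained by replacing each vertex of $\cU$ with $p$ vertices having its neighborhood.

\begin{exam}\label{ex}
{\rm Let $\cW=\mathbb F_3^3$ and $\cU=\mathbb F_3^2$, where $(x,y)\in\cU$ stands for the affine plane $\{(a_0,a_1,a_2)\in\cW\mid a_x=y\}$. In $\Sigma(3)$ a point of $\cW$ is joined to the three of these planes that contain it, and in $\Sigma(6)$ to the other six. The graphs expanded from $\Sigma(3)$ and $\Sigma(6)$ are denoted by $\Gamma(9)$ and $\Gamma(18)$.}
\end{exam}

The characterization consists of the following two theorems, which are Theorems 1.3 and 1.4 of \cite{WD}.

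\begin{theorem}\label{main1}
Let $\Gamma$ be a semisymmetric graph of order $2p^3$ with parts $W$ and $U$, and assume that the kernel $A_{(W)}$ of $A=\Aut(\Gamma)$ on $W$ is nontrivial. Put $\cW=W$, let $\cU$ be the set of $A_{(W)}$-orbits on $U$, and let $\Sigma$ be the corresponding quotient graph, with parts $\cW$ and $\cU$. Then:
\begin{enumerate}
\item[{\rm(1)}] All members of $\cU$ have size $p$, $A_{(W)}\cong (S_p)^{p^2}$, and $\Gamma$ is expanded from $\Sigma$.
\item[{\rm(2)}] $A/A_{(W)}$ is faithful on $\cU$, hence on $\cW\cup\cU$, and is isomorphic to $\Aut(\Sigma)$.
\item[{\rm(3)}] $A$ is faithful on $U$, and distinct vertices of $W$ have distinct neighborhoods.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
In the situation of Theorem~\ref{main1}, put $F=\Aut(\Sigma)$.
\begin{enumerate}
\item[{\rm(1)}] $F$ is imprimitive on $\cU$.
\item[{\rm(2)}] If $F$ is primitive on $\cW$, then $p=3$, $\Sigma\cong\Sigma(3)$ or $\Sigma(6)$, and $\Gamma\cong\Gamma(9)$ or $\Gamma(18)$.
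\item[{\rm(3)}] Let $F$ be imprimitive on $\cW$, let $\fU$ be a system of blocks of length $p$ for $F$ on $\cU$, and let $F_{(\fU)}$ be the kernel on $\fU$. Then one of the following holds.
\begin{enumerate}
\item[{\rm(3.1)}] $F_{(\fU)}$ is solvable and transitive on $\cW$, and $F$ is an affine group on $\cW$.
\item[{\rm(3.2)}] The orbits of $F_{(\fU)}$ on $\cW$ are blocks of length $p^2$, and for $\bw\in\cW$ either
\begin{enumerate}
\item[{\rm(3.2.1)}] $\bw$ is adjacent to exactly two blocks of $\fU$; or
\item[{\rm(3.2.2)}] $\bw$ is adjacent to three or more blocks of $\fU$, $p\ge5$, $F$ has a nonabelian normal $p$-subgroup that is regular on $\cW$, $F_{(\fU)}$ is solvable, and $F/F_{(\fU)}\cong Z_p\rtimes Z_r$ with $r\mid p-1$ and $r\ge3$.
\end{enumerate}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{rem}
{\rm We regard each $\bw\in\cW$ as a subset of $\cU$ and work inside a Sylow $p$-subgroup of $F$. Its kernel on $\fU$ is the space of polynomials of degree less than some $d$. If $\bw$ cuts $s$ blocks properly, its orbit under this kernel has length $p^{\min(d,s)}$. All the cases in (2) and (3) are read off from this formula. Part (1) comes from Proposition~\ref{noorbit}, which does not use edge-transitivity.}
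\end{rem}

Section 2 contains the quoted results and three lemmas on groups of degree $p^2$. Sections 3 and 4 contain the proofs of Theorems~\ref{main1} and~\ref{main2}.

\section{Preliminaries}

Permutations act on the right. We write $Z_n$ and $S_n$ for the cyclic group of order $n$ and the symmetric group of degree $n$. The stabilizer of a point or subset $w$ in $G$ is $G_w$, and its orbit is $w^G$. A function $\Fp\to\Fp$ is identified with the unique polynomial of degree less than $p$ that represents it.

Apart from Sylow's theorems, we quote only the next two propositions.

\begin{prop}[\cite{Fol}]\label{folk}
A regular edge-transitive graph of order $2p$ or $2p^2$ is vertex-transitive.
\end{prop}

\begin{prop}[see \cite{Wie}]\label{std}
Let $G$ be a finite permutation group.
\begin{enumerate}
\item[{\rm(i)}] A Sylow $p$-subgroup of $G$ is transitive on every $G$-orbit of $p$-power length.
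\item[{\rm(ii)}] If $G$ is transitive, the orbits of a normal subgroup form a block system.
\item[{\rm(iii)}] In the symmetric group on $\Fp$, the group of translations is its own centralizer, and its normalizer is $\AGL(1,p)$.
\end{enumerate}
\end{prop}

For the rest of this section, {\em $P$ is a transitive group of order $p^{d+1}$ on a set $\Omega$ of size $p^2$, and $d\ge2$}. By Sylow's theorems we may take $\Omega=\Fp^2$ and assume that $P$ lies in the Sylow $p$-subgroup
$$\widehat P=\{(x,y)\mapsto(x+\gamma,\;y+c(x))\mid \gamma\in\Fp,\ c:\Fp\to\Fp\}\cong Z_p\wr Z_p$$
of the symmetric group. We call the sets $\Delta_x=\{x\}\times\Fp$ {\em columns}. Let $N$ be the kernel of $P$ on the columns, so that $|N|=p^d$. For $f:\Fp\to\Fp$, let $t_f$ be the permutation $(x,y)\mapsto(x,y+f(x))$.

The first lemma is the known description of $N$ as a cyclic code \cite[Section 3]{Dob}, written in terms of polynomials.

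\begin{lem}\label{poly}
\begin{enumerate}
\item[{\rm(1)}] $d\le p$ and $N=\{t_f\mid \deg f<d\}$.
\item[{\rm(2)}] For $u\in\Omega$, the group $P_u$ fixes the column of $u$ pointwise and is transitive on each other column. The columns form the only nontrivial block system of $P$.
\end{enumerate}
\end{lem}

\demo The functions $f$ with $t_f\in N$ form a vector space of dimension $d$. Conjugating by an element of $P$ with $\gamma=1$ shows that this space is closed under $f(x)\mapsto f(x+1)-f(x)$. This operation lowers the degree of a nonconstant $f$ by exactly one, and (1) follows.

If $u\in\Delta_a$, then $P_u=\{t_f\in N\mid f(a)=0\}$. This group contains $t_{x-a}$, which gives the first claim of (2). A block containing $u$ and a point of another column therefore contains the whole of that column, and so has more than $p$ points. \qed

For $p\ge5$, the normality of $P$ in the next lemma is a special case of \cite[Theorem 3]{Dob}. We give a direct proof. Its first paragraph is a form of the commutator argument in \cite[Lemma 4.5]{WD}.

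\begin{lem}\label{affine}
Let $G$ be a group on $\Omega$ that permutes the columns and has $P$ as a Sylow $p$-subgroup. Assume that $d=2$ or $d=3<p$. Then every element of $G$ has the form
\begin{equation}\label{form}
(x,y)\mapsto(\alpha x+\gamma,\;\beta y+c(x)),\qquad \alpha,\beta\in\Fp^*,\ \gamma\in\Fp,\ c:\Fp\to\Fp .
\end{equation}
Moreover $G$ is solvable, and $P$, $N$ and $\langle t_1\rangle$ are normal in $G$.
\end{lem}

\demo Let $K$ be the kernel of $G$ on the columns; $N$ is a Sylow $p$-subgroup of $K$. For $I\subseteq\Fp$, let $K_I\lhd K$ be the pointwise stabilizer in $K$ of the columns indexed by $I$. On each column, $K_I$ is trivial or transitive by Proposition~\ref{std}(ii). If $|I|\ge d$, its Sylow $p$-subgroup $N\cap K_I$ is trivial, and hence $K_I=1$. Given $x$, choose distinct subsets $I,J$ of $\Fp\setminus\{x\}$ of size $d-1$, which is possible as $2\le d<p$. Then $[K_I,K_J]\le K_{I\cup J}=1$. By Lemma~\ref{poly}(1), both $K_I$ and $K_J$ induce all the translations on $\Delta_x$. By Proposition~\ref{std}(iii), $K_I$ induces nothing else there, and so $K$ induces a subgroup of $\AGL(1,p)$. Thus $K\le\AGL(1,p)^p$ has only one Sylow $p$-subgroup, and $N\lhd G$.

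Let $g\in G$. As $g^{-1}t_1g\in N$, the map $g$ is affine on each column, say
$$(x,y)^g=(\pi(x),\;m(x)y+c(x)),\qquad m(x)\neq0 .$$
Then $gt_fg^{-1}=t_{f^*}$, where $f^*(x)=f(\pi(x))/m(x)$. Hence $f_i(x)=\pi(x)^i/m(x)$ has degree less than $d$ for $0\le i<d$. Note that $f_0$ has no root and that $f_1/f_0=\pi$ is not constant.

If $d=2$, it follows that $f_0$ is constant and $\deg f_1=1$. If $d=3<p$, the equality $f_0f_2=f_1^2$ holds at $p\ge5$ points, so it is an identity of polynomials. A nonconstant $f_0$ would be an irreducible quadratic dividing $f_1$, and $f_1/f_0$ would be constant. So again $f_0$ is constant, and $2\deg f_1=\deg f_2\le2$. This proves (\ref{form}), and shows that $g$ normalizes $\langle t_1\rangle$.

Finally, $g\mapsto(\alpha,\beta)$ is a homomorphism to an abelian group, with kernel $G\cap\widehat P=P$. Hence $P\lhd G$ and $G$ is solvable. \qed

\begin{lem}\label{orbit}
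Let $w\subseteq\Omega$ satisfy $|w^P|=p^3$. Put $k_x=|w\cap\Delta_x|$, and let $s$ be the number of $x$ with $0<k_x<p$. Then either
\begin{enumerate}
\item[{\rm(a)}] $|w^N|=p^3$, $d=3$, $s=p$, and all the $k_x$ are equal; or
\item[{\rm(b)}] $|w^N|=p^2$ and $\min(d,s)=2$.
\end{enumerate}
\end{lem}

\demo The permutation $t_f$ fixes $w$ precisely when $f$ vanishes at those $s$ values of $x$. By Lemma~\ref{poly}(1) and interpolation,
$$|w^N|=|N:N_w|=p^{\min(d,s)}.$$
If $P_w\le N$, this index is $p^2$, and (b) holds. Otherwise $P=NP_w$, the index is $p^3$, and $P_w$ is transitive on the columns. Then the $k_x$ are equal, so $s=p$, and $d\le p$ gives $d=3$. \qed

\section{Proof of Theorem~\ref{main1}}

Call two vertices {\em twins} if their neighborhoods coincide. Identifying twins is a standard device for semisymmetric graphs (see \cite{DX,Wil}). Here we apply it to both parts at once.

\step{1}{$\Gamma$ is connected.}
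The components of $\Gamma$ are regular and edge-transitive, and $A$ permutes them transitively. If there were more than one, they would have order $2$, $2p$ or $2p^2$. Then $\Gamma$ would be vertex-transitive by Proposition~\ref{folk}.

\step{2}{The twin classes have size $p$ in $U$ and size $1$ in $W$.}
Every permutation that preserves each twin class is an automorphism, and an automorphism fixing $W$ pointwise preserves each twin class. So $A_{(W)}$ is the direct product of the symmetric groups on the twin classes in $U$, and these classes are the members of $\cU$. By transitivity they have a common size $p^a$, with $a\ge1$. Likewise the twin classes in $W$ have a common size $p^b$.

Let $\overline\Gamma$ be the quotient of $\Gamma$ by all its twin classes. Adjacent classes are completely joined in $\Gamma$, so $\overline\Gamma$ has no distinct twins. If $a=b$, then $\overline\Gamma$ is regular and edge-transitive of order $2$, $2p$ or $2p^2$, and hence vertex-transitive. Its automorphisms lift to $\Gamma$, which is then vertex-transitive too, a contradiction.

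Thus the parts of $\overline\Gamma$ have sizes $p^i<p^j\le p^3$. The group induced by $A$ on $\overline\Gamma$ is transitive on the larger part. It is faithful on the smaller part, since there are no distinct twins. Hence $p^j$ divides $(p^i)!$, which forces $i=2$ and $j=3$. As $a\ge1$, we obtain $a=1$ and $b=0$.

\step{3}{Conclusion.}
We now have $\Sigma=\overline\Gamma$, and (1) follows. A vertex of $W$ is determined by its neighborhood, so an element of $A$ that fixes every member of $\cU$ lies in $A_{(W)}$. Therefore $A/A_{(W)}$ is faithful on $\cU$, and $A$ is faithful on $U$. The valencies in the two parts of $\Sigma$ differ, so every automorphism of $\Sigma$ preserves the parts and lifts to $\Gamma$. This proves (2) and (3). \qed

\section{Proof of Theorem~\ref{main2}}

By Theorem~\ref{main1}, $F$ is faithful on each of $\cU$ and $\cW$, and we may identify every $\bw\in\cW$ with its neighborhood in $\Sigma$. Then $F$ is a transitive group of degree $p^2$ on $\cU$, and $\cW$ is an $F$-orbit of $p^3$ subsets of $\cU$. Edge-transitivity means that $F_{\bw}$ is transitive on the set $\bw$.

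\subsection{Proof of Theorem~\ref{main2}.(1)}

The following lemma is contained in Wielandt's theorem on simply primitive groups of degree $p^2$ (see \cite[Section 2.3]{Dob}). We prove it directly, by the argument on overlapping sets familiar from the modular decomposition of graphs.

\begin{lem}\label{two}
A primitive group $G$ of degree $p^2$ with $p^3\mid |G|$ is $2$-transitive.
\end{lem}

\demo Apply Section 2 to a Sylow $p$-subgroup of $G$, and write $\sim$ between ordered pairs that lie in the same $G$-orbit. By Lemma~\ref{poly}(2), every $G$-image $D$ of a column has the following property:
\begin{equation}\label{module}
(a,b)\sim(a,b')\quad\text{and}\quad(b,a)\sim(b',a)\qquad\text{for }a\notin D\text{ and }b,b'\in D .
\end{equation}
Fix a column $\Delta$. As it is not a block, some image $\Delta'\neq\Delta$ meets it. Choose $c\in\Delta'\setminus\Delta$. For $a,a'\in\Delta\setminus\Delta'$ and $b,b'\in\Delta\cap\Delta'$, property (\ref{module}) gives
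$$(a,b)\sim(a,c)\sim(a',c)\sim(a',b').$$
Each nontrivial translation of $\Delta$ is a $p$-cycle, so it moves some point of $\Delta\setminus\Delta'$ into $\Delta\cap\Delta'$. Hence every ordered pair of distinct points of $\Delta$ is the image of such a pair $(a,b)$ under a power of $t_1$. All these pairs thus lie in one $G$-orbit.

Suppose that $\Lambda$ is another orbit on pairs of distinct points, and put $\Lambda(u)=\{v\mid(u,v)\in\Lambda\}$. No pair of $\Lambda$ lies within $\Delta$, so by (\ref{module}) the set $\Lambda(u)$ is the same for all $u\in\Delta$. Equality of these sets is a $G$-invariant equivalence relation, so by primitivity $\Lambda(u)$ is the same for all points $u$. But $(u,v)\in\Lambda$ then gives $(v,v)\in\Lambda$, a contradiction. \qed

Theorem~\ref{main2}.(1) is immediate from the next proposition. Step 3 of its proof uses Witt's normalizer argument \cite[Theorem 9.4]{Wie} and a sign computation as in Zolotarev's lemma. Step 4 is in the spirit of the classical results on cyclic difference sets with multiplier $-1$ (see \cite{Yat}).

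\begin{prop}\label{noorbit}
A primitive group of degree $p^2$ has no orbit of length $p^3$ on the subsets of its domain.
\end{prop}

\demo Suppose that a primitive group $G$ on $\Omega$ has such an orbit $w^G$. A Sylow $p$-subgroup $P$ is transitive on $\Omega$ and on $w^G$. So $|P|\ge p^3$, and we may use the notation of Section 2 and Lemma~\ref{orbit}. Put $k=|w|$, so that $0<k<p^2$.

\step{1}{We may assume that $G$ is $2$-transitive and consists of even permutations.}
The even permutations in $G$ form a normal subgroup $G^+\ge P$. If $G^+$ were imprimitive, the columns would be its only nontrivial block system by Lemma~\ref{poly}(2), and $G$ would preserve this system. So $G^+$ is primitive. Replace $G$ by $G^+$ and apply Lemma~\ref{two}.

\step{2}{We have $p\nmid k$, $d=2$, $s\ge3$, and}
\begin{equation}\label{corr}
\sum_{x\in\Fp}k_xk_{x+j}\equiv0\pmod p\qquad\text{for all }j\in\Fp^* .
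\end{equation}
Any two distinct points lie in the same number $\lambda$ of members of $w^G$, and counting pairs gives
$$\lambda(p^2-1)=pk(k-1).$$
So $p\mid\lambda$, and $p^2-1$ divides $k(k-1)$ and hence $k(p^2-k)$. If $k=pm$, then $p^2-1$ divides $m(p-m)$, although $0<m(p-m)<p^2-1$. Thus $p\nmid k$.

Now count the triples $(u,u',w')$ with $w'\in w^G$, $u\in w'\cap\Delta_0$ and $u'\in w'\cap\Delta_j$. Since $w^G=w^P$ and $P$ permutes the columns by translations, we get $p^2\lambda=p^2\sum_xk_xk_{x+j}$. This proves (\ref{corr}).

As $p\nmid k$, the $k_x$ are not all equal, so $\min(d,s)=2$ by Lemma~\ref{orbit}. Suppose that $s=2$, and let $k_a$ and $k_{a+j}$ be the two values prime to $p$. As $p$ is odd, $k_ak_{a+j}$ is the only term of (\ref{corr}) prime to $p$, which is impossible. Hence $s\ge3$ and $d=2$.

\step{3}{There is $e\in\Fp$ such that $k_{e+x}=k_{e-x}$ for all $x$.}
Let $\beta$ generate $\Fp^*$, and choose $h\in G$ fixing $u=(0,0)$ and sending $(0,1)$ to $v=(0,\beta)$. The group $Q=P_u$ is a Sylow $p$-subgroup of $G_u$ and fixes $\Delta_0$ pointwise. So $Q$ and $Q^h$ are both Sylow $p$-subgroups of $G_u\cap G_v$. After multiplying $h$ by an element of $G_u\cap G_v$, we may assume that $Q^h=Q$.

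By Lemma~\ref{poly}(2), $\Delta_0$ is the set of fixed points of $Q$, and the other columns are its nontrivial orbits. Hence $h$ permutes the columns. By Lemma~\ref{affine}, applied to $\langle P,h\rangle$, the element $h$ has the form (\ref{form}), necessarily with the chosen $\beta$. Since $w^G=w^P$, some $g\in hP$ fixes $w$, and
$$(x,y)^g=(\pi(x),\;\beta y+c(x))\qquad\text{with }\pi\in\AGL(1,p).$$
Write $g$ as $(x,y)\mapsto(x,\beta y+c(x))$ followed by $(x,y)\mapsto(\pi(x),y)$. The first factor is a product of $p$ cycles of length $p-1$, so it is an odd permutation. As $g$ is even, the second factor is odd too, and so $\pi$ has even order. Some power of $\pi$ is therefore an involution of $\AGL(1,p)$, that is, a map $e+x\mapsto e-x$. Since $g$ fixes $w$, we have $k_{\pi(x)}=k_x$ for all $x$, and the claim follows.

\step{4}{The contradiction.}
In the ring $\Fp[T]/(T^p-1)$ put
$$\kappa=\sum_{x\in\Fp}k_{e+x}T^x=\sum_{x\in\Fp}k_{e+x}T^{-x}.$$
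Multiplying the two expressions and using (\ref{corr}), we see that $\kappa^2$ is a constant. Setting $T=1$ gives $\kappa^2=k^2$. As $p\nmid k$,
$$\kappa=\kappa\,k^{p-1}=\kappa^p=\sum_x k_x^{\,p}=k .$$
So $p\mid k_x$ for all $x\neq e$. This means that $s\le1$, contrary to Step 2. \qed

\subsection{Proof of Theorem~\ref{main2}.(2)}

From now on $P$ is a Sylow $p$-subgroup of $F$. It is transitive on $\cU$ and on $\cW$, so Section 2 applies with $\Omega=\cU$ and $w=\bw\in\cW$. By part (1) and Lemma~\ref{poly}(2), $F$ has exactly one nontrivial block system $\fU$ on $\cU$, namely the columns. Put $K=F_{(\fU)}$, a normal subgroup of $F$ with Sylow $p$-subgroup $N$. By Proposition~\ref{std}(i) and (ii), {\em $K$ and $N$ have the same orbits on $\cW$, and these form a block system of $F$}.

Suppose that $F$ is primitive on $\cW$. Then case (b) of Lemma~\ref{orbit} is excluded, so $d=3$ and $N$ is regular on $\cW$. If $p\ge5$, then $\langle t_1\rangle\lhd F$ by Lemma~\ref{affine}, and its orbits on $\cW$ are blocks of length $p$. Hence $p=3$.

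Now the common value of the $k_x$ is $1$ or $2$. So $\cW$ consists either of all $27$ sets $\{(0,a_0),(1,a_1),(2,a_2)\}$ or of all their complements. By Example~\ref{ex}, $\Sigma\cong\Sigma(3)$ or $\Sigma(6)$, and by Theorem~\ref{main1}.(1), $\Gamma\cong\Gamma(9)$ or $\Gamma(18)$. \qed

\subsection{Proof of Theorem~\ref{main2}.(3)}

We keep the notation of Subsection 4.2 and follow the two cases of Lemma~\ref{orbit}.

\medskip\noindent{\it Case {\rm(a)}.} Here $N\cong Z_p^3$ is regular on $\cW$, so $K$ is transitive on $\cW$. Moreover $K$ is solvable and $N\lhd F$. For $p\ge5$ this is Lemma~\ref{affine}, and for $p=3$ it holds because $K\le(S_3)^3$. Therefore $F=N\rtimes F_{\bw}\le\AGL(3,p)$, and (3.1) holds.

\medskip\noindent{\it Case {\rm(b)}.} Here the orbits of $K$ on $\cW$ are blocks of length $p^2$, and $\min(d,s)=2$. The group $F_{\bw}$ is transitive on the columns that meet $\bw$, so all the nonzero $k_x$ are equal. As $s>0$, it follows that $\bw$ is adjacent to exactly $s$ blocks of $\fU$. If $s=2$, we have (3.2.1).

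Let $s\ge3$. Then $d=2$, so $|P|=p^3$ and $P$ is regular on $\cW$. It is nonabelian, being transitive but not regular on $\cU$. By Lemma~\ref{affine}, $P\lhd F$, $K$ is solvable, and $F/K$ is a transitive subgroup of $\AGL(1,p)$. Thus $F/K\cong Z_p\rtimes Z_r$ with $r\mid p-1$. The order $|F_{\bw}|=|F|/p^3$ is prime to $p$, so the image of $F_{\bw}$ in $F/K$ has order dividing $r$. This image is transitive on $s$ columns. Hence $3\le s\le r\le p-1$, so $p\ge5$, and (3.2.2) holds. \qed

\end{document}
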